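\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}

\begin{document}
\begin{center}
{\large\bf A Counting Proof for Small Asymmetric Coverings}\\
\bigskip
Claude. Autonomous unpublished manuscript\\
\bigskip
{\bf Abstract}
\end{center}

Let $D(n,1)$ be the least number of subsets of an $n$-set from which every
subset can be obtained by deleting at most one point.
Applegate, Rains and Sloane found by a branch-and-bound computation that
$D(n,1)=1,2,3,6,10,18,31,58$ for $n=1,\ldots,8$.
This paper proves their theorem by hand. For $n\le7$ a few linear
inequalities are enough. For $n=8$ one further inequality, about triples on
eight points, leaves two cases, and both are excluded by double counting.

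\section{Introduction}
A family $\sD$ of subsets of an $n$-set is an {\em asymmetric covering}
(of radius 1) if each subset of the $n$-set either belongs to $\sD$ or does so
after one suitable point is added. The least possible size of $\sD$ is written
$D(n,1)$. These coverings were introduced by Cooper, Ellis and Kahng \cite{CEK},
who found $D(n,1)$ for $n\le6$ and gave the lower bounds 30 and 52 for $n=7$
and 8. Applegate, Rains and Sloane \cite{ARS} obtained all the values in
Table~\ref{T1}.

\begin{table}[htb]
\caption{The values of $D(n,1)$ for $n\le8$.}
$$
\begin{array}{|c|cccccccc|}\hline
n&1&2&3&4&5&6&7&8\\ \hline
D(n,1)&1&2&3&6&10&18&31&58\\ \hline
\end{array}
$$
\label{T1}
\end{table}

The proof in \cite{ARS} solves integer programs with one variable for each
subset, and the reported bound on its running time is 48 hours. Later work on
small cases has also relied on computer search \cite{OS,Seu}, and we know of no
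earlier proof for $n=7$ or 8 that avoids it. The proof below is self-contained
and needs no machine. It concerns Theorem~1 of \cite{ARS}; the covering numbers
$C(n,k,k-1)$ also computed there are not discussed.

Section 2 gives the coverings, and Section 3 the lower bounds for $n\le7$.
For $n=8$ the small and the large members of $\sD$ are counted separately.
The small ones are controlled by a parity argument from Section 3, and the large
ones by Theorem~\ref{th2} in Section 4. Together these give $|\sD|\ge57$, with
only two ways for equality to hold. Section 5 rules out both.

Several ingredients are borrowed. The coverings are those of \cite{ARS}, the one
for $n=8$ with its smallest members rearranged. Parts (a) and (c) of
Lemma~\ref{L1} are in \cite{CEK}. Part (b) adapts the rounding arguments of
Sch\"onheim \cite{Sch} for covering designs and van Wee \cite{vW} for covering
codes. Passing to complements, so as to obtain a problem of Tur\'an type, is
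standard. Theorem~\ref{th2} is in the spirit of the results of Rademacher and
Erd\H{o}s \cite{Erd} on triangles in graphs with slightly more than $n^2/4$
edges, but does not use them.

\subsection*{Notation}
The members of $\sD$ are {\em codewords}, $a_k$ is the number of codewords of
size $k$, and
$$N=|\sD|,\qquad V=a_0+a_1+a_2+a_3 .$$
Always $a_n=1$. A set is {\em covered} by a codeword that contains it and has at
most one more point. We write $xyz$ for $\{x,y,z\}$ and $T+x$ for
$T\cup\{x\}$. For a graph $J$, $|J|$ is the number of edges. A {\em paw} is a
triangle with a pendant edge.

\section{Coverings of the required sizes}
\begin{theorem}\label{th1}
For $n=1,\ldots,8$, the number $D(n,1)$ equals $1,2,3,6,10,18,31,58$
respectively.
\end{theorem}

This section proves the upper bounds.

\paragraph{The case $n\le7$.}
Divide the eight points of $\FF_2^3$ into two halves of size 4. Let $\sE$ consist
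of the whole set, the 12 complements of pairs lying within a half, the 14 affine
planes, and four disjoint pairs each lying within a half. Every set of odd size
lies in a member of $\sE$ with one more point. (For a 5-set, note that two of the
three missing points are in the same half.)

Choose a set $Z$ of $7-n$ points, divided as evenly as possible between the
halves and not a plane, and a point $\infty\notin Z$. Take the members of $\sE$
that contain $Z$, and delete $Z$ and $\infty$ from them. This covers every subset
$T$ of the other $n$ points, since one of $T\cup Z$ and $(T\cup Z)+\infty$ has
odd size. For $n=7,6,\ldots,1$ the numbers of members taken, in decreasing order
of size, are
$$1+12+14+4,\quad 1+9+7+1,\quad 1+6+3,\quad 1+4+1,\quad 1+2,\quad 1+1,\quad 1 .$$

\paragraph{The case $n=8$.}
Call the points $x,y,1,1',2,2',3,3'$, and let $Y=\{2,2',3,3'\}$.
A {\em transversal} is a triple with one point from each of $11',22',33'$. It is
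{\em even} or {\em odd} according to its number of primed points.
Table~\ref{T2} lists 58 sets. Those of size at least 4 are the ones in
\cite[Table 2]{ARS}, relabeled.

\begin{table}[htb]
\caption{A covering with 58 codewords. Below the middle line the complements of
the codewords are shown.}
\begin{center}
\begin{tabular}{c|l|c}
size& &number\\ \hline
1&$x$&1\\
2&$11'$; $ya$ for $a\in Y$&5\\
3&the odd transversals; $xy1$, $xy1'$, $x22'$, $x33'$&8\\
4&an even transversal with $x$ or $y$ added;&\\
 &the union of two of $xy,11',22',33'$&14\\ \hline
5&the even transversals; $xii'$, $yii'$ for $i=1,2,3$; $xya$ for $a\in Y$&14\\
6&the pairs in $Y$; the pairs in $\{x,y,1,1'\}$ except $xy$&11\\
7&$x$, $y$, $1$, $1'$&4\\
8&$\emptyset$&1
\end{tabular}
\end{center}
\label{T2}
\end{table}

Two points from different pairs $ii'$ lie in one transversal of each parity. It
follows that these pairs of points are covered, and so are all triples containing
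none of $xy,11',22',33'$. The other triples lie in a union of two of these four
pairs. The other sets of size at most 2 are visibly covered.

For a set of size at least 4 we look at its complement $T$. We need $T$ to be the
complement of a codeword, either as it stands or after losing one point. Let
$|T|=4$. If $T$ contains $xy$, or contains some $xii'$ or $yii'$, then it
contains a triple shown in row 5. If $T$ is an odd transversal with $x$ or $y$
added, or a union of two pairs $ii'$, then it is the complement of a codeword. In
all other cases $T$ contains an even transversal. If $|T|=3$, then $T$ contains a
pair shown in row 6 unless $T=xya$ with $a\in Y$. The cases $|T|\le2$ are clear.
Hence $D(8,1)\le58$.

\section{Lower bounds for $n\le7$}
\begin{lemma}\label{L1}
Every asymmetric covering of an $n$-set satisfies:
\begin{itemize}
\item[\rm(a)] $a_k+(k+1)a_{k+1}\ge\binom nk$;
\item[\rm(b)] $a_k+(k+1)a_{k+1}+\binom{k+2}2a_{k+2}
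\ge\left(1+\frac{n-k}2\right)\binom nk$ if $n-k$ is even;
\item[\rm(c)] $\sum_k ka_k\ge nD(n-1,1)$ if $n\ge2$.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
Fix a $k$-set $T$, and let $d_i$ codewords of size $k+i$ contain it. Since $T$ is
covered, $d_0+d_1\ge1$. Since the $n-k$ sets $T+x$ are covered,
$d_1+2d_2\ge n-k$. Adding gives $2(d_0+d_1+d_2)>n-k$, so
$d_0+d_1+d_2\ge1+(n-k)/2$ when $n-k$ is even. Summing over $T$ gives (a) and (b).
The codewords through a fixed point, with that point removed, form an asymmetric
covering of the other $n-1$ points. This gives (c).~~~$\bsq$

\medskip
For even $n$, parts (a) and (b) with $k=0$ give
\begin{equation}\label{E1}
3V=(a_2+3a_3)+2(a_0+a_1+a_2)+(a_0+a_1)\ \ge\ (a_2+3a_3)+n+3 ,
\end{equation}
while with $k=2$ they give
\begin{equation}\label{E2}
a_2+3a_3\ge\binom n2,\qquad a_2+3a_3+6a_4\ge\frac n2\binom n2 .
\end{equation}

\paragraph{The case $n\le4$.}
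For $n=1,2$ use $a_n=1$ and $a_0+a_1\ge1$. For $n=3$, adding $a_0+a_1\ge1$ and
$a_1+2a_2\ge3$ gives $a_0+a_1+a_2\ge2$, so $N\ge3$. For $n=4$, (\ref{E1}) and
(\ref{E2}) give $3V\ge13$, so $N=V+1\ge6$.

\paragraph{The case $n=5$.}
By (c) and (a),
$$4N=\sum ka_k+\sum(4-k)a_k\ge30-1+2(a_0+a_1)+(a_1+2a_2)+a_3\ge36+a_3 .$$
So $N\ge10$ if $a_3>0$. If $a_3=0$, all ten pairs are codewords.

\paragraph{The case $n=6$.}
Now (\ref{E1}) and (\ref{E2}) give $V\ge8$ and $V\ge18-2a_4$. Suppose $N\le17$,
that is, $V+a_4+a_5\le16$. Since $a_0+a_1+a_2\ge4$ and $a_0+a_1\ge1$, we have
$a_1+2a_2+3a_3\le3V-5$. By (c),
$$60\le(3V-5)+4a_4+5a_5+6\le65+a_5-V .$$
Hence $a_5\ge3$ and $V+a_4\le13$, which forces $a_4=5$ and $V=8$. Then
$a_2+3a_3\le15$ by (\ref{E1}), so both parts of (\ref{E2}) are equalities. By the
proof of Lemma~\ref{L1}, each pair lies in exactly one codeword of size at most 3
and exactly three of size at most 4. So each pair lies in two codewords of size
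4, and each point in $5\cdot2/3$ of them, which is impossible.

\paragraph{The case $n=7$.}
By (a) and (b),
$$a_3+4a_4\ge35,\quad a_1+2a_2+3a_3\ge28,\quad a_1+2a_2\ge7,\quad a_0+a_1\ge1 .$$
Adding these with weights $3,7,11,30$ and dividing by 12 gives
$5a_0+4a_1+3a_2+2a_3+a_4\ge34$. Since $a_6\le7$, part (c) gives
$$5N=\sum ka_k+\sum(5-k)a_k\ge126+34-7-2=151 ,$$
and $N\ge31$.

\section{An inequality for triples on eight points}
Let $H$ be a family of $m$ triples on eight points. A 4-set is {\em hit} if it
contains a triple of $H$. Let $u(H)$ be the number of 4-sets that are not hit.
Let $\lambda(H)$ be the sum, over the 4-sets that are hit, of one less than the
number of triples of $H$ they contain. Each triple lies in five 4-sets, so
\begin{equation}\label{E3}
u(H)=70-5m+\lambda(H) .
\end{equation}
The aim of this section is the following result.

\begin{theorem}\label{th2}
Let $G$ be a graph on eight points with $g$ edges and a clique of size $8-t$. Let
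$H$ be a family of $m\ge9$ triples that includes every independent triple of $G$.
If $L=t+g+m\le29$, then
$$u(H)\ge127-4L .$$
\end{theorem}

Think of $H$ as built one triple at a time. The {\em overlap} of a new triple is
the number of 4-sets through it that are already hit. Thus $\lambda(H)$ is the sum
of the overlaps, in any order. A pair is {\em used} if it lies in a triple already
chosen. A new triple has overlap 0 exactly when none of its pairs is used.

\begin{lemma}\label{L2}
{\rm(a)} If $m\ge9$, then $\lambda(H)\ge m-7$.
{\rm(b)} If some pair lies in four triples of $H$, then $\lambda(H)\ge m-3$.
\end{lemma}

\paragraph{Proof.}
(a) Begin with a maximal subfamily in which no two triples share a pair. Every
later triple has positive overlap. Each point is in at most three triples of the
subfamily, so it has at most eight members, and we are done unless it has exactly
eight. In that case the unused pairs form a perfect matching, so the ninth triple
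$xyz$ has two used pairs, say $xy$ and $xz$. They lie in earlier triples $xyw$ and
$xzw'$, and $w\ne w'$ because no pair is used twice. The ninth triple therefore
has overlap at least 2, and $\lambda(H)\ge2+(m-9)$.

(b) Begin with the four triples; their overlaps are $0,1,2,3$. The graph of unused
pairs then has degrees $2,2,5,5,5,5,7,7$. Later triples of overlap 0 are
edge-disjoint triangles in this graph, so there are at most
$\lfloor(1+1+2+2+2+2+3+3)/3\rfloor=5$ of them. Hence
$\lambda(H)\ge6+(m-4)-5$.~~~$\bsq$

\medskip
To make use of other subfamilies, let $\pi(H)$ be the number of used pairs and put
$$\Psi(H)=3\lambda(H)-3|H|+\pi(H) .$$
Adding a triple of overlap $\ell\ge1$ raises $\Psi$ by at least $3\ell-3$. Adding
one of overlap 0 uses three new pairs and leaves $\Psi$ unchanged. So $\Psi$ never
decreases. Since $\pi(H)\le28$ and $\lambda(H)$ is an integer, for any integer $q$
\begin{equation}\label{E4}
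H'\subseteq H,\quad\Psi(H')\ge12q+5\quad\Longrightarrow\quad
\lambda(H)\ge m+4q-7 .
\end{equation}

Two kinds of family will be needed. For $c$ triples through a common pair, $\Psi$
takes the value
$$\varphi(c)=0,\,0,\,2,\,7,\,15,\,26\qquad(c=0,1,\ldots,5),$$
and $\varphi(c)\ge5c-8$ in each case. For the triples $p+a$, where $a$ is a fixed
point and $p$ runs over the edges of a graph $J$ not containing $a$, write
$\rho(J)$ for the value of $\Psi$. Then $\rho$ is nonnegative and does not decrease
when edges are added. It equals 2 for a path with two edges, 7 for a star with
three edges, and 8 for a paw.

Now split the points into two sets $S$ and $A$, and let each triple of $H'$ have
two points in $S$ and one in $A$. Let $c_p$ be the number of these triples through
a pair $p\subseteq S$. For $a\in A$, let $J_a$ be the graph of pairs $p$ with
$p+a\in H'$. Then
\begin{equation}\label{E5}
\Psi(H')=\sum_p\varphi(c_p)+\sum_{a\in A}\rho(J_a) .
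\end{equation}
Indeed, the triples of $H'$ inside a 4-set share either their pair in $S$ or their
point in $A$, so the terms $3\lambda$ agree on the two sides. On the right each
triple is counted twice, which costs an extra $3|H'|$. This is made up by the used
pairs, whose counts on the right total $\pi(H')+3|H'|$.

\paragraph{Proof of Theorem~\ref{th2}.}
Put $q=16-t-g$. By (\ref{E3}) it is enough to show that
\begin{equation}\label{E6}
\lambda(H)\ge m+4q-7 .
\end{equation}
For $q\le0$ this follows from Lemma~\ref{L2}(a), so let $q\ge1$. Then $t\ge3$,
because $g\ge\binom{8-t}2$.

In the first two cases below we choose a set $A$, with complement $S$. Let $J$ be
the graph of pairs in $S$ that are {\em not} edges of $G$. For $a\in A$ let $M_a$
be the set of $G$-neighbors of $a$ in $S$, and put $\mu=\sum_a|M_a|$. Let $H'$
consist of the triples $p+a$ with $p\in J$, $a\in A$ and $p\cap M_a=\emptyset$.
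These are independent in $G$, so $H'\subseteq H$, and (\ref{E5}) applies with
$J_a=J-M_a$.

\medskip\noindent
{\em Case 1: $t=3$.}
Let $A$ be a clique of size 5. Then $g=13+\mu-|J|$, so $q+\mu=|J|\le3$. Each
$p\in J$ has $c_p\ge5-\mu$, whence $\Psi(H')\ge(q+\mu)\varphi(5-\mu)$. For
$\mu=0,1,2$ this is $26q$, $15(q+1)$ and $21$, the last with $q=1$. Each is at
least $12q+5$, and (\ref{E4}) gives (\ref{E6}).

\medskip\noindent
{\em Case 2: $t\ge4$, and some 4-set spans at least five edges of $G$.}
Let $A$ be such a set, chosen to be a clique if $t=4$. Put $q'=|J|-\mu$. If $A$
spans $g_A$ edges, then $q'=g_A+6-g\ge q$. We prove (\ref{E6}) with $q'$ in place
of $q$. Note that $\mu<|J|$.

Suppose first that $J$ is a matching. Then some $p\in J$ has $c_p=4$. If $q'=1$,
Lemma~\ref{L2}(b) applies. Otherwise $q'=2$, $\mu=0$ and $\Psi(H')=30$, so
(\ref{E4}) applies.

Now suppose that $J$ is not a matching. Let $k_a$ edges of $J$ meet $M_a$, so that
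$\sum_{p\in J}c_p=4|J|-\sum_ak_a$. From (\ref{E5}) and $\varphi(c)\ge5c-8$ we get
$$\Psi(H')\ge12q'+\sum_{a\in A}w_a,\qquad w_a=\rho(J_a)+12|M_a|-5k_a .$$
By (\ref{E4}) we need $\sum w_a\ge5$; a shortfall may be made up by adding
triangles of $J$ to $H'$, since these also belong to $H$. As $J$ has four vertices,
$$w_a=\rho(J)\ \text{ if }M_a=\emptyset,\qquad
w_a\ge-3\ \text{ if }|M_a|=1,\qquad w_a\ge-1\ \text{ if }|M_a|\ge2 .$$
A triangle of $J$, when added, has one overlap for each $a$ with $|M_a|\le1$. There
are four possibilities.
\begin{itemize}
\item[(i)] $J$ has maximum degree 2. Then $k_a\le2|M_a|$ and $\rho(J)\ge2$, so
every $w_a\ge2$.
\item[(ii)] $J$ is a star with three edges. Then $\mu\le2$, so
$\sum w_a\ge7+7-3-3=8$.
\item[(iii)] $J$ is a paw. Then $\mu\le3$, so $\sum w_a\ge8-9=-1$. At most one $a$
has $|M_a|\ge2$, so the triangle of $J$ has overlap at least 3 and adds at least 6
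to $\Psi$.
\item[(iv)] $|J|\ge5$. If $|M_a|=1$, then $J_a$ contains a path with two edges.
Hence every $w_a\ge-1$, and $\sum w_a\ge-4$. Since $\mu\le5$, at most two $a$ have
$|M_a|\ge2$. Add two triangles of $J$. The first has overlap at least 2. The second
has overlap at least 3, because $S$ is now hit. Together they add at least $3+6$ to
$\Psi$.
\end{itemize}
Each possibility gives the required 5.

\medskip\noindent
{\em Case 3: every 4-set spans at most four edges of $G$.}
Here $t\ge5$, so $q\le11-g$ and $g\le10$. Let $H_0$ be the family of independent
triples of $G$. A 4-set spanning $e=0,1,2,3,4$ edges contributes $3,1,0,0,0$ to
$\lambda(H_0)$. This equals $3-2e+\binom e2$, except that it is one less when
$e=4$. Let $d_v$ be the degree of $v$ in $G$, let $P=\sum_v\binom{d_v}2$, and let
$F$ be the number of 4-sets spanning four edges. Two adjacent edges lie in five
4-sets and two disjoint edges in one, so summing gives
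\begin{equation}\label{E7}
\lambda(H_0)=210-30g+\binom g2+4P-F .
\end{equation}

Let $v$ lie in $\Delta_v$ triangles. No two triangles share an edge, so
$\Delta_v\le\lfloor d_v/2\rfloor$. There are $\sum_v\Delta_v(d_v-2)$ paws in $G$,
and the number of paths with three edges is
$$\sum_{vw\in G}(d_v-1)(d_w-1)-\sum_v\Delta_v
\le\sum_v\left(\tfrac12d_v(d_v-1)^2-\Delta_v\right).$$
A 4-set counted by $F$ spans either a 4-cycle, which contains four such paths, or a
paw, which contains two. So $4F$ is at most the number of paths plus twice the
number of paws, and
$$16P-4F\ge\sum_v\left(8d_v(d_v-1)-\tfrac12d_v(d_v-1)^2-\Delta_v(2d_v-5)\right).$$
For $d_v=0,1,\ldots,7$ the summand is at least $0,0,15,41,72,110,144,183$, and so
is always at least $26d_v-37$. Thus $4P-F\ge13g-74$, and (\ref{E7}) gives
$$\lambda(H)\ge\lambda(H_0)\ge61-5g+\tfrac12(10-g)(15-g)\ge61-5g\ge5q+6 .$$
Finally $L\le29$ means $m\le q+13$, so $5q+6\ge m+4q-7$.~~~$\bsq$

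\paragraph{Remark.}
The bound is attained by the graph and triples shown in rows 6 and 5 of
Table~\ref{T2}, for which $t=4$, $L=29$ and $u(H)=11$.

\section{The lower bound for $n=8$}
Suppose that $n=8$ and $N\le57$. Call the codewords of size 4 {\em blocks}. Let the
graph $G$ and the family $H$ consist of the complements of the codewords of sizes 6
and 5. Put $t=a_7$, $g=a_6$, $m=a_5$ and $L=t+g+m$, so that
\begin{equation}\label{E8}
L+a_4+V\le56 .
\end{equation}
Since the sets of sizes 6, 5 and 4 are covered, three things hold. The $8-t$ points
whose complements are not codewords form a clique of $G$. Every independent triple
of $G$ is in $H$. Every 4-set that is not hit by $H$ is the complement of a block,
so $a_4\ge u(H)$.

\subsection*{Reduction to two cases}
From (\ref{E1}) and (\ref{E2}) we get $V\ge13$ and $V\ge41-2a_4$. Hence
$a_4+V\ge27$, with equality only if $a_4=14$ and $V=13$. In particular $L\le29$.

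Also $m\ge9$. For if $m\le8$, Lemma~\ref{L1}(a) gives $g\ge8$ and
$a_4+m\ge70-4m\ge38$, contrary to (\ref{E8}). So Theorem~\ref{th2} applies, and
$$L+a_4+V\ge L+(127-4L)+13=140-3L .$$
Therefore $L\ge28$. It follows that $V=13$ and that either
$$\text{(A)}\quad L=29,\ \ a_4=14,\ \ u(H)\ge11,
\qquad\text{or}\qquad
\text{(B)}\quad L=28,\ \ a_4=u(H)=15 .$$

Let $K$ be the set of codewords of size 3. Since $V=13$, every inequality used in
(\ref{E1}) is an equality and $a_2+3a_3=28$. Thus $a_2=4$, $|K|=8$, and each pair
is covered exactly once. So no two triples of $K$ share a pair. Each point is then
in at most three of them, and hence in exactly three.

For a triple $\tau$, let $r(\tau)$ be the number of blocks containing $\tau$, and
$\bar r(\tau)$ the number disjoint from it. If $r(\tau)=0$ then $\tau\in K$. So of
the six triples through any pair $p$, at most one has $r=0$. If $p$ lies in $s(p)$
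blocks, then
\begin{equation}\label{E9}
2s(p)=\sum_{\tau\supset p}r(\tau)\ge5 ,
\end{equation}
and therefore $s(p)\ge3$.

\subsection*{Case (A): fourteen blocks}
Here $\sum_ps(p)=84$, so each pair lies in exactly 3 blocks and each point in 7.
Inclusion and exclusion gives
$$\bar r(\tau)=14-21+9-r(\tau)=2-r(\tau) .$$
In the same way, a 4-set $T$ that is not a block is disjoint from
$14-28+18-\sum_{\tau\subset T}r(\tau)$ blocks, so
\begin{equation}\label{E10}
\sum_{\tau\subset T}r(\tau)\le4 .
\end{equation}

Suppose $r(\tau)=2$. Let the two blocks be $\tau+x$ and $\tau+y$, and let $\sigma$
be the triple of remaining points. Then $\bar r(\sigma)\ge2$, so $r(\sigma)=0$ and
$\sigma\in K$. For each $w\in\sigma$ the set $\tau+w$ is not a block. By
(\ref{E10}) it contains a triple with $r=0$, which belongs to $K$ and meets $\sigma$
exactly in $w$. This gives four triples of $K$ avoiding $x$ and $y$. But at least
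$3+3-1=5$ of the eight triples of $K$ contain $x$ or $y$, a contradiction.

So $r\le1$ throughout. As $\sum r(\tau)=56$, it follows that $r=\bar r=1$ for every
triple. Thus each 5-set contains exactly one block and four other 4-sets. The 56
sets of size 4 that are not blocks must be covered, so $m\ge14$. On the other hand,
$u(H)\ge11$ means that at most three blocks lie in codewords of size 5. Each block
lies in four 5-sets, so $m\le12$. Case (A) is impossible.

\subsection*{Case (B): fifteen blocks}
Now the complement of every block is not hit, so $\bar r(\tau)=0$ for all
$\tau\in H$. By (\ref{E3}) and Lemma~\ref{L2}(a), $15\ge63-4m$, so $m\ge12$.

Both $\sum r(\tau)$ and $\sum\bar r(\tau)$ equal 60. Both $\sum\binom{r(\tau)}2$ and
$\sum\binom{\bar r(\tau)}2$ count the pairs of blocks that meet in three points. The
quadratic $f(z)=(z-1)(z-2)/2$ is nonnegative on the integers and has $f(0)=1$, so
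\begin{equation}\label{E11}
\sum_\tau f(r(\tau))=\sum_\tau f(\bar r(\tau))\ge m\ge12 .
\end{equation}
The triples with $r\le2$ contribute at most $|K|=8$ to the left side. Call a triple
{\em heavy} if $r\ge3$. By (\ref{E11}) a heavy triple exists.

Form a multigraph $E$ in which the pair $p$ has multiplicity $s(p)-3$. It has
$90-84=6$ edges. A point lying in $b$ blocks has degree $3b-21$ in $E$, a multiple
of 3. If $p$ lies in a heavy triple, then $2s(p)\ge3+4$ by (\ref{E9}), so every
heavy triple is a triangle of $E$.

Since $E$ has a triangle, its nonzero degrees are $6,3,3$ or $3,3,3,3$. The first is
impossible, as all six edges would pass through one point. In the second, each
vertex of the triangle has exactly one further edge, and the fourth vertex needs all
three. So $E$ is the complete graph on four points, without repeated edges.

The sum in (\ref{E9}) is therefore at most 8 for every pair. Two heavy triples would
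be triangles of $E$ and so share a pair, for which that sum would be at least
$3+3+3$. Hence there is just one heavy triple, and it has $r+4\le8$. The left side of
(\ref{E11}) is thus at most $8+f(4)=11$, and Case (B) is impossible.

So $D(8,1)\ge58$, and the proof of Theorem~\ref{th1} is complete.~~~$\bsq$

\end{document}
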